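# A polynomial rate in the scaling limit of random cubic planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathsf C_n$ be the uniform simple connected cubic planar graph with $n$ labelled vertices. We couple the rescaled graph with the Brownian map so that their Gromov–Hausdorff–Prokhorov distance is at most $n^{-\delta}$ outside an event of probability at most $n^{-\delta}$, for some $\delta>0$. All moments of the diameter converge with a polynomial error term. We also show that the rate $n^{-1/4}$ is not attained.

## 1. Introduction

A cubic planar graph is a graph that can be drawn on the sphere without crossings and whose vertices all have degree three. These graphs were counted in [6, 18], and their local limit was constructed in [22].

For even $n\ge4$, let $\mathsf C_n$ be uniform among the simple connected cubic planar graphs on $\{1,\dots,n\}$. We equip it with its graph distance $d_{\mathsf C_n}$ and its uniform vertex measure $\mu_{\mathsf C_n}$. Stufler [20] and, independently, Albenque, Fusy and Lehéricy [3] proved that after rescaling by $\gamma n^{-1/4}$ it converges in distribution to the Brownian map $(\mathbf M,d_{\mathbf M},\mu_{\mathbf M})$ of Le Gall [15] and Miermont [17]. Neither proof bounds the speed of convergence. Given a coupling of the two spaces, put
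$$\mathsf R_n=d_{\mathrm{GHP}}\big((\mathsf C_n,\gamma n^{-1/4}d_{\mathsf C_n},\mu_{\mathsf C_n}),(\mathbf M,d_{\mathbf M},\mu_{\mathbf M})\big).$$

**Theorem 1.1.** *There is a constant $\delta>0$ such that for all large even $n$ some coupling satisfies*
$$\mathbb P(\mathsf R_n>n^{-\delta})\le n^{-\delta}.$$
*For each fixed $p\ge1$ these couplings satisfy $\mathbb E[\mathsf R_n^p]=O(n^{-\delta/2})$, and*
$$\mathbb E[\operatorname{diam}(\mathsf C_n)^p]=\gamma^{-p}\,\mathbb E[\operatorname{diam}(\mathbf M)^p]\,n^{p/4}\big(1+O(n^{-\delta/4})\big).$$

Rescaled distances are multiples of $\gamma n^{-1/4}$, so one might hope for the rate $n^{-1/4}$. This is false.

**Proposition 1.2.** *For any choice of couplings, $n^{1/4}\mathsf R_n\to\infty$ in probability.*

We do not determine the optimal exponent. Our $\delta$ is very small, and it remains open whether $n^{-1/4+o(1)}$ can be achieved.

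As in [3, 20], we view $\mathsf C_n$ as first-passage percolation on the dual of a simple triangulation. Curien and Le Gall [8] showed that such metrics are asymptotically proportional to the graph distance, and [3, 21] extended this to the setting needed here. These results use the subadditive ergodic theorem and come without an error bound. Our main new ingredient is Theorem 4.1, which gives a polynomial error. We write the difference of the two distances as a sum over growing hulls. We then show, in the spirit of Stein's method, that each summand can be resampled by a local surgery that hardly changes the sum.

Two further steps make known ideas quantitative. Section 3 obtains a rate for triangulations from an estimate on geodesic stars by Miermont [17] and the re-rooting argument of Le Gall [15]. Section 5 passes from triangulations to graphs by a quantitative form of Stufler's common-core transfer method [23]. See Fleurat [10] for a different Tauberian approach.

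### Notation

The letters $C,c$ denote positive constants that may change from line to line. We set $\Lambda=(\log n)^{15}$.

An event has *overwhelming probability* if its complement has probability $O(n^{-a})$ for every $a$. It has *polynomially high probability* if this holds for some $a>0$. A random variable is *negligible* if, for some $a>0$, its absolute value is at most $n^{-a}$ with polynomially high probability.

## 2. Preliminaries

### 2.1. The Gromov–Hausdorff–Prokhorov distance

Two compact measured metric spaces are at distance at most $\epsilon$ if some correspondence has distortion at most $2\epsilon$ and has mass at least $1-\epsilon$ under some coupling of the measures [20, Prop. 2.1].

We write $\mathsf X_n\approx\mathsf Y_n$ if two random spaces can be coupled so that their distance is negligible. By Strassen's theorem and [9, Ch. 11], this is equivalent to the existence of $a>0$ with $|\mathbb EF(\mathsf X_n)-\mathbb EF(\mathsf Y_n)|=O(n^{-a})$, uniformly over $1$-Lipschitz functions $F$ bounded by $1$.

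### 2.2. The Brownian map

Let $\mathbf e$ be the normalised Brownian excursion and $d_{\mathbf e}$ the associated tree pseudo-distance on $[0,1]$. Given $\mathbf e$, let $\mathbf Z$ be the centred Gaussian process with covariance $\min_{[s,t]}\mathbf e$. Put $d_{\mathbf Z}(s,t)=\mathbf Z(s)+\mathbf Z(t)-2m$, where $m$ is the larger of the minima of $\mathbf Z$ on the two cyclic intervals between $s$ and $t$.

Let $\mathbf D$ be the largest pseudo-distance below $d_{\mathbf Z}$ that vanishes on $\{d_{\mathbf e}=0\}$. Then $\mathbf M$ is the quotient space, with projection $\pi$, and $\mu_{\mathbf M}$ is the image of Lebesgue measure. Let $x_*$ be the image of the minimiser of $\mathbf Z$, and set
$$D^\circ(x,y)=\min\{d_{\mathbf Z}(s,t):\pi(s)=x,\ \pi(t)=y\}.$$
We use the following known facts.

- **(B1)** The Hölder constants of $\mathbf e$ and $\mathbf Z$, for exponents below $1/2$ and $1/4$ respectively, have all moments. For $\epsilon\in(0,1)$, so does $\sup_{x,r}r^{\epsilon-4}\mu_{\mathbf M}(B(x,r))$ [14, Cor. 6.2].
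- **(B2)** We have $d_{\mathbf M}(x_*,\pi(s))=\mathbf Z(s)-\min\mathbf Z$. The pointed space $(\mathbf M,x_*)$ is distributed as $\mathbf M$ pointed at a sample of $\mu_{\mathbf M}$ [14]. If $\pi(s)=\pi(t)$, then $d_{\mathbf e}(s,t)=0$ or $d_{\mathbf Z}(s,t)=0$ [13, Thm. 3.4].
- **(B3)** Let $x_0,x_1,x_2$ be independent samples of $\mu_{\mathbf M}$. Let $\mathcal G$ be the set of points $y$ on the almost surely unique geodesic from $x_1$ to $x_2$ such that no geodesic from $y$ to $x_*$ meets it again. Any subarc whose interior avoids $\mathcal G$ splits into two arcs, on each of which $D^\circ=d_{\mathbf M}$ [17, Sec. 2.2–2.3]. Moreover, for some $\chi\in(0,1)$,
$$\mathbb P(\mathcal G\cap B(x_0,r)\ne\emptyset)\le Cr^{3+\chi}.$$
This is the first moment bound from which the covering estimate for $\mathcal G$ is derived in [17, Sec. 4].

The next lemma follows the final step of [17], keeping track of the errors.

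**Lemma 2.1.** *As $r\downarrow0$, with probability $1-O(r^{\chi/2})$ there is a chain $x_1=y_0,\dots,y_k=x_2$ with $k\le1/r$ and*
$$\sum_iD^\circ(y_{i-1},y_i)\le d_{\mathbf M}(x_1,x_2)+r^{\chi/4}.$$

*Proof.* Put $\epsilon=\chi/50$. By (B1), the following hold outside an event whose probability is smaller than every power of $r$:

- intervals of length $r^4$ have $d_{\mathbf Z}$-diameter at most $r^{1-\epsilon}$;
- balls of radius $r$ have mass at least $r^{4+5\epsilon}$;
- balls of radius $5r^{1-\epsilon}$ have mass at most $r^{4-5\epsilon}$.

By (B3) and Markov's inequality, the $r$-neighbourhood of $\mathcal G$ has mass at most $r^{3+\chi/2}$ with probability $1-O(r^{\chi/2})$. A maximal $2r$-separated subset of $\mathcal G$ then has $J\le r^{-1+\chi/2-5\epsilon}$ points. Hence the geodesic splits into at most $J$ arcs of length at most $4r$, and at most $J+1$ arcs whose interiors avoid $\mathcal G$. By (B3), each arc of the second kind is crossed in two steps without loss.

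Cut $[0,1]$ into $\lceil r^{-4}\rceil$ equal closed intervals. Those whose image meets a given short arc are mapped into a ball of radius $5r^{1-\epsilon}$, so there are at most $2r^{-5\epsilon}$ of them. Since the arc is connected, its ends are joined by a chain of that many steps, each costing at most $r^{1-\epsilon}$. The total loss is at most $2Jr^{1-6\epsilon}\le r^{\chi/4}$, and the total number of steps is at most $1/r$. ∎

**Lemma 2.2.** *Fix $\epsilon,a>0$. With probability $1-O(r^a)$, every $d_{\mathbf e}$-ball of radius $r$ has Lebesgue measure at most $r^{2-\epsilon}$.*

*Proof.* The tree spanned by $k$ uniform points has $2k-3$ edge lengths, with joint density at most a constant times their sum [4]. So the points have pairwise distances at most $2r$ with probability $O(r^{2k-2})$. If some ball violates the bound, this event has conditional probability at least $r^{(2-\epsilon)k}$. A violation therefore has probability $O(r^{\epsilon k-2})$, and $k$ is arbitrary. ∎

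## 3. Random triangulations

### 3.1. Enumeration and peeling

Triangulations may have loops and multiple edges. We write $|T|$ for the number of triangles and $d$ for the graph distance. Let $\mathsf T_n$ be the uniform rooted triangulation of the sphere with $2n$ faces, and hence $n+2$ vertices.

A *$p$-gon* is a rooted triangulation with a simple boundary of length $p$. A single edge counts as a $2$-gon. The following formulas go back to [12] and are collected in [8, Sec. 2.1]. The number of $p$-gons with $m$ inner vertices is
$$\mathsf t_{m,p}=4^{m-1}\frac{p\,(2p)!\,(2p+3m-5)!!}{(p!)^2\,m!\,(2p+m-1)!!}.\tag{3.1}$$
The number of possible values of $\mathsf T_n$ is $\mathsf t_{n+1,1}=\sqrt{6/\pi}\,n^{-5/2}(12\sqrt3)^n(1+O(1/n))$.

Put $u_{m,p}=(12\sqrt3)^{-m}\mathsf t_{m,p}$. As $m\to\infty$, $m^{5/2}u_{m,p}$ tends to a limit of order $12^p\sqrt p$. By (3.1), $\mathsf t_{m,p+1}/\mathsf t_{m,p}$ increases with $m$. Hence, uniformly in $p$ and $1\le m\le m'$,
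$$u_{m,p}\le C(m'/m)^{5/2}u_{m',p},\qquad u_{m,p}\le C\,12^p\sqrt p\;m^{-5/2}.\tag{3.2}$$

Give $T$ the weight $g^{|T|}$, where $g=(12\sqrt3)^{-1/2}$. The total weight of all $p$-gons is $Z_p=A^pw_p$, where
$$A=12g,\qquad w_p\asymp p^{-5/2},\qquad \frac{w_{p+1}}{w_p}=\frac{2p-3}{2p+2}\quad(p\ge2).$$
Normalising the weights gives the *Boltzmann $p$-gon*.

A *peeling step* reveals the triangle on a boundary edge of an unexplored hole of perimeter $p$. Either its third vertex is new, which has weight $gZ_{p+1}$, or it splits the hole into a $(k+1)$-gon and a $(p-k)$-gon, which has weight $gZ_{k+1}Z_{p-k}$. For $p\ge3$ these weights sum to $Z_p$.

After a split we also reveal the polygon with the smaller perimeter. If that perimeter is $k+1$, the step *swallows* $k$ edges. The remaining hole is again Boltzmann. A step is *$K$-small* if the revealed polygon, if any, has at most $K$ faces. By (3.2), a Boltzmann $(k+1)$-gon has more than $K$ faces with probability $O((k+1)^3K^{-3/2})$. Thus, uniformly in $p$,
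$$\mathbb P(\text{more than $k$ edges are swallowed})\le Ck^{-3/2},\qquad\mathbb P(\text{the step is not $K$-small})\le CK^{-3/4}.\tag{3.3}$$

To a step that adds $a$ faces and changes the perimeter by $\Delta$, assign the weight $g^aA^\Delta$, allowing any number of edges to be swallowed on either side. The generating function of $(Z_p)$ in [8, Sec. 2.1] shows that this defines a probability measure $\nu$, under which $\Delta\le1$ has mean zero. In a hole of perimeter $p$, a feasible sequence of steps with total change $\Delta$ has probability
$$\nu(\text{sequence})\,w_{p+\Delta}/w_p.\tag{3.4}$$

### 3.2. Labelled trees

Mark a vertex $o$ of a triangulation with $2n$ faces, and require the root edge to point to a vertex closer to $o$. The bijection of [7], see also [15, Sec. 8], encodes this object by a mobile. Its $n+1$ labelled vertices are the vertices other than $o$. Up to an additive constant, the labels are the distances to $o$.

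Deleting the labelled vertices splits the mobile into *clusters*. A cluster is a trivalent plane tree with $j+1\ge2$ leaves. It represents $2j$ faces that are connected in the dual, and all its flags carry a common label $\ell$. Each leaf is attached to an incident labelled vertex with label $\ell$ or $\ell+1$, and these choices are free.

Regard the $j$ labelled vertices below a cluster as children of the one above it. The children of a vertex can then be arranged in a number of ways with generating function
$$\Big(1-\sum_{j\ge1}2^{j+1}\mathrm{Cat}_{j-1}x^j\Big)^{-1}=(1-8x)^{-1/2}.$$
So in a uniform mobile the labelled vertices form a Galton–Watson tree with offspring generating function $(3-2x)^{-1/2}$, conditioned to have $n+1$ vertices. The offspring law has mean $1$ and variance $3$, and the conditioning event has probability of order $n^{-3/2}$. The labels form a random walk with independent steps $\pm1/2$, indexed by the bipartite tree of labelled vertices and clusters.

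The number of admissible root edges is $n$ plus the number of clusters. It lies in $[n,2n]$, and with overwhelming probability it is within $\sqrt n\log n$ of a deterministic value. Hence, after forgetting the root, the encoded map has a density bounded above and below with respect to $\mathsf T_n$ with a uniform marked vertex. The total variation distance between the two is $O(n^{-1/3})$. In the rest of this section we may therefore work with the uniform mobile.

For $s\in[0,1]$, let $v(s)$ be the child endpoint of the tree edge traversed by the contour at time $2ns$. Define
$$e_n(s)=\tfrac{\sqrt3}{2\sqrt n}\operatorname{height}(v(s)),\qquad z_n(s)=(3/n)^{1/4}\operatorname{label}(v(s)),\qquad D_n(s,t)=(3/n)^{1/4}d(v(s),v(t)),$$
where the root has label $0$.

With overwhelming probability all offspring numbers are at most $\log^2n$. Neighbours in the tree are then at graph distance $O(\log^2n)$. The usual bound obtained by following successors in the mobile [15, Sec. 8] gives
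$$D_n\le d_{z_n}+\Lambda n^{-1/4},\tag{3.5}$$
where $d_{z_n}$ is defined like $d_{\mathbf Z}$.

By Marckert and Mokkadem [16], with overwhelming probability the contour is uniformly within $O(n^{1/3})$ of $2/3$ times the Łukasiewicz path, both run on the time interval $[0,1]$. Apply exponential bounds first to the increments of that path and then to the labels. With (3.5), this shows that with overwhelming probability
$$d(v(s),v(t))\le(\log n)^3\,(n|s-t|+n^{2/3})^{1/4}\quad\text{for all }s,t,\tag{3.6}$$
and that the corresponding label differences obey the same bound.

Call a triangulation *good* if:

- its degrees are at most $\Lambda$, and its diameter is at most $\Lambda n^{1/4}$;
- every ball of radius $r\ge1$ has at most $\Lambda r^4$ vertices;
- every ball of radius $r\in[n^{1/5},n^{1/4}]$ has at least $r^4/\Lambda$ vertices.

**Lemma 3.1.** *Uniformly in $n/10\le m\le10n$, $\mathsf T_m$ is good with overwhelming probability.*

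*Proof.* The diameter bound and the lower volume bound follow from (3.6).

For the upper volume bound, consider the unconditioned tree with root label $\ell\ge1$. Let $\phi(\ell)>0$ be the probability that all its labels are positive, and put $\phi(\ell)=0$ for $\ell\le0$. The tree reaches generation $\ell^2$ with probability at least $c\ell^{-2}$. A given vertex of that generation has a non-positive label with probability at least $c$. Hence $1-\phi(\ell)\ge c\ell^{-2}$.

Let $Y$ be the product of $\phi$ over the labels of the root's children, divided by $\phi(\ell)$. Then $\mathbb EY=1$, and $Y=1/\phi(\ell)$ with probability at least $1/\sqrt3$. Thus
$$\mathbb E\sqrt Y=1-\tfrac12\mathbb E(\sqrt Y-1)^2\le e^{-c\ell^{-4}}.$$
Reveal the children of one vertex at a time. Multiply the product of $\sqrt\phi$ over the pending vertices by $e^{cr^{-4}}$ for each treated vertex with label at most $r$. This gives a supermartingale. If $N_r$ counts the vertices with label at most $r$, we obtain
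$$\mathbb E[\exp(cr^{-4}N_r);\ \text{all labels are positive}]\le1.$$
Sum over $\ell\le m+1$ and condition on the size. It follows that, with overwhelming probability, the ball of radius $r$ around $o$ has at most $r^4\log^2n$ vertices.

The edges at $o$ correspond to the corners at vertices with distance label $1$ and to the flags with label $0$. All labelled neighbours of a cluster with label $0$ have label $1$. So the degree of $o$ is $O(\log^4n)$ with overwhelming probability. A union bound over $o$ and $r$ finishes the proof. ∎

### 3.3. A rate for triangulations

**Lemma 3.2.** *There is a coupling under which $\|e_n-\mathbf e\|_\infty+\|z_n-\mathbf Z\|_\infty$ is negligible.*

*Proof.* The Łukasiewicz path is the cyclic shift of a random walk bridge at its first minimum. Couple the unconditioned walk with a Brownian motion so that the error is at most $\log^2n$ with overwhelming probability [11].

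Up to time $n-\lfloor n^{3/4}\rfloor$, each of the two bridges has a density that depends only on the final position. By the local limit theorem, on the coupling event these densities differ by $O(n^{-1/4}\log^2n)$. Weighting the coupling by the smaller density therefore couples the bridges up to that time, with failure probability $O(n^{-1/5})$. Their remaining oscillations are at most $n^{3/8+o(1)}$. So the rescaled bridges are at negligible uniform distance.

The representation of $\mathbf e$ as a Bessel bridge gives $\mathbb P(\min_{[a,1-a]}\mathbf e\le x)\le Cx/\sqrt a$. Hence the locations of the two minima are at negligible cyclic distance. Vervaat's transform, (B1) and [16] now give a coupling with $\eta_n:=\|e_n-\mathbf e\|_\infty$ negligible.

Condition on $\mathbf e$ and on the unlabelled mobile, and take $J=\lfloor n^a\rfloor$ equally spaced times. The vector of values of $z_n$ at these times is a sum of at most $Jn^{1/2+o(1)}$ independent centred vectors of norm at most $\sqrt Jn^{-1/4}$. Their third absolute moments sum to $\beta\le J^{5/2}n^{-1/4+o(1)}$.

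Yurinskii's theorem [19, Ch. 10] couples this sum with a Gaussian vector of the same covariance $\Sigma_n$. The error exceeds $3\epsilon$ with probability at most $Cb(1+|\log b|)$, where $b=\beta J\epsilon^{-3}$. The entries of $\Sigma_n$ are within $\eta_n+O(n^{-1/2})$ of those of the covariance matrix $\Sigma$ of $\mathbf Z$ at these times. Since $\|\Sigma_n^{1/2}-\Sigma^{1/2}\|\le\|\Sigma_n-\Sigma\|^{1/2}$, the two Gaussian vectors can be coupled with negligible error when $a>0$ is small. The moduli of continuity in (3.6) and (B1) extend the estimate to all times. ∎

The *stationary measure* $\tilde\mu$ of a triangulation is the law of the origin of a uniform oriented edge.

**Theorem 3.3.** *We have $(\mathsf T_n,(3/n)^{1/4}d,\tilde\mu)\approx\mathbf M$.*

*Proof.* Choose $a\in(0,1/10)$ so that the error in Lemma 3.2 is at most $\eta=n^{-a}$ with polynomially high probability. The pathwise estimates below hold with polynomially high probability. By (3.5), $D_n\le d_{\mathbf Z}+5\eta$.

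Suppose that $d_{\mathbf e}(s,t)=0$. Every non-root vertex on the tree path from $v(s)$ to $v(t)$ equals $v(u)$ for some $u$ with $d_{\mathbf e}(s,u)\le10\eta$. Cut $[0,1]$ into intervals of length about $\eta^2$, and fix a small $\epsilon>0$. By (B1), the intervals that contain such a time $u$ lie in a $d_{\mathbf e}$-ball of radius $\eta^{1-\epsilon}$. By Lemma 2.2, there are $O(\eta^{-3\epsilon})$ of them. By (3.6), each has $D_n$-diameter at most $\eta^{1/2-\epsilon}$. Following the tree path from one interval to the next gives $D_n(s,t)\le\eta^{1/3}$.

Together with (B2), this yields
$$D_n(s,t)\le D^\circ(\pi(s),\pi(t))+C\eta^{1/3}\quad\text{for all }s,t.$$
Let $U,V$ be independent and uniform on $[0,1]$. Lemma 2.1 with $r=\eta^{1/6}$ shows that the positive part of $D_n(U,V)-\mathbf D(U,V)$ is negligible.

Up to a total variation error $O(n^{-1/3})$, the vertices $o,v(U),v(V)$ are independent uniform vertices. Also, $\sup D_n\le C\Lambda$ with overwhelming probability. Hence, for some $a'>0$,
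$$\mathbb ED_n(U,V)=\mathbb E[z_n(U)-\min z_n]+O(n^{-a'})=\mathbb E\mathbf D(U,V)+O(n^{-a'}),$$
where the last step uses (B2). It follows that $\mathbb E|D_n(U,V)-\mathbf D(U,V)|$ decays polynomially. By (3.6) and (B1), $\|D_n-\mathbf D\|_\infty$ is negligible.

The correspondence between $v(s)$ and $\pi(s)$ covers all but two vertices, so it proves the claim for the uniform vertex measure. Finally, the clusters assign two faces to each non-root vertex of the tree, within distance $O(\log^2n)$. So the uniform measure may be replaced by $\tilde\mu$. ∎

## 4. First-passage percolation

Let $\iota\ge1$ be a random variable with a finite exponential moment and quantile function $G$. From now on, each side of each triangle carries an independent uniform *mark* in $\mathbb R/\mathbb Z$. For distinct adjacent vertices $u,v$, let $\iota_{uv}$ be $G$ evaluated at the sum of the marks of all sides with endpoints $u,v$. Given the map, these are independent copies of $\iota$.

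Join two faces by a *link* of length $\iota_{uv}$ if they share the distinct vertices $u,v$. Join them by a link of length $1$ if they share a loop. Let $d^\dagger$ be the resulting path metric on faces. On a simple triangulation with at least four vertices, this is first-passage percolation on the dual.

We add to the definition of a good triangulation that all links have length at most $\Lambda$. Lemma 3.1 remains true. For vertices $u\in f$ and $v\in f'$ of a good triangulation,
$$d(u,v)-1\le d^\dagger(f,f')\le\Lambda^2(d(u,v)+1).\tag{4.1}$$

**Theorem 4.1.** *There is a constant $c_\iota>0$ such that in $\mathsf T_n$ the variable*
$$n^{-1/4}\max_{u\in f,\ v\in f'}|d(u,v)-c_\iota d^\dagger(f,f')|$$
*is negligible.*

Fix $\alpha=10^{-5}$ and an integer $t\in[n^\alpha,2n^\alpha]$. Put
$$s=t+3,\qquad N=t^5,\qquad L=N^{150}.$$
All estimates will be uniform in $t$. In a good triangulation, at most $N$ faces are incident to any ball of radius $2s$.

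### 4.1. Hulls

Let $\mathbb B$ be the measure on marked triangulations of the sphere with two oriented root edges that has weight $g^{|T|}$ and uniform marks. Thus $\mathbb B(|T|=2m)\asymp m^{-3/2}$. Let $x,y$ be the origins of the two roots, and $f_x,f_y$ the faces on their left.

Let $W\ni x$ be a connected vertex set, and consider the union of the closed faces incident to $W$. Suppose that it avoids $y$. Since these faces are connected in the dual, the component of the complement containing $y$ is bounded by a simple cycle. The complement of that component is the *hull* of $W$.

Let $H_0$ be the hull of $\{x\}$. Call the faces incident to a vertex of $H_k$ its *sources*. Let $H_{k+1}$ be the hull of the vertex set of all faces within $d^\dagger$-distance $t$ of a source, as long as it is defined. Exchanging the roles of $x$ and $y$, let $B_\ell$ be the hull of $\{v:d(v,y)<\ell\}$, for $1\le\ell<d(x,y)$.

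These hulls have a stopping property. If $H$ is a possible value of $H_k$, then $H_k=H$ in every triangulation that contains $H$ at the first root and has $y$ outside $H$. Indeed, all faces and link lengths inspected in the construction are determined by $H$. The same holds for $B_\ell$. Moreover, $H$ determines $k$ and $B$ determines $\ell$.

An *annulus* is a marked triangulation $\Gamma$ of the cylinder with disjoint simple boundaries $\partial_1,\partial_2$ whose vertices are cyclically numbered. Its *width* is the graph distance between the boundaries. Let $\mathrm d\Gamma$ denote the measure with weight $g^{|\Gamma|}$ and uniform marks.

By the stopping property, when $H_k$ and $B_\ell$ are disjoint, $\mathbb B$ factorises as $\mathrm dH\,\mathrm d\Gamma\,\mathrm dB$. Here $\Gamma$ is an arbitrary annulus with the correct boundary lengths, and its width is $d(H_k,y)-\ell$.

For $i\in\partial_1$, let $W^i$ be the vertex set of the faces within $d^\dagger$-distance $t$ of a face incident to $i$, computed in $\Gamma$. It lies within distance $s-2$ of $i$. Put
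$$X^i=\big(s+1-d_\Gamma(W^i,\partial_2)\big)_+,\qquad X(\Gamma)=\max_iX^i.$$
The variable $X^i$ is determined by the faces incident to the ball of radius $2s$ around $i$. It vanishes if $d_\Gamma(i,\partial_2)>2s$.

Suppose that $\ell_k:=d(H_k,y)-s\ge1$. Then the annulus $\Gamma_k$ between $H_k$ and $B_{\ell_k}$ has width $s$, and
$$X_k:=d(H_k,y)-d(H_{k+1},y)=X(\Gamma_k)\in[0,s].\tag{4.2}$$
To see this, note that after its last source, a path of links of length at most $t$ uses only pairs of inner vertices of $\Gamma_k$. The lengths of those links are the same in $\Gamma_k$ as in the sphere.

### 4.2. Resampling one increment

Call two doubly rooted triangulations *close* if both arise from the same marked triangulated disc by adding at most $N^{144}$ faces and gluing sides. We require this disc to contain both roots and to have perimeter at most $N^{144}$.

A function $F$ is *stable* if $|F|\le1$, if it vanishes unless $3n\le|T|\le7n$, and if $|F(T)-F(T')|\le N^{-3}$ whenever $T,T'$ are good and close. Call $T$ *bad* if it is not good and $2n\le|T|\le8n$.

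**Lemma 4.2.** *There is a number $\tau\in[0,s]$, depending only on $t$ and the law of $\iota$, with the following property. Let $H,B$ have perimeters $p,q\ge L$, let $F$ be stable, and let $T$ be the gluing of $H,\Gamma,B$. Then*
$$\Big|\int_{\mathrm{width}=s}(X(\Gamma)-\tau)F(T)\,\mathrm d\Gamma\Big|\le\frac{Cs}N\int_{\mathrm{width}=1}\mathrm d\Gamma+n^2\int_{T\ \mathrm{bad}}\mathrm d\Gamma.$$

*Proof.* Put $P=p+q$ and $\Pi=pqZ_P$. Let $R$ count the triangles with a side on $\partial_1$ and the opposite vertex on $\partial_2$. Removing one or two of them gives
$$\int R\,\mathrm d\Gamma=pq\,gZ_{P+1}\ge c\Pi,\qquad\int R(R-1)\,\mathrm d\Gamma=pq\,g^2\sum_{a=0}^{p-2}\sum_{b=0}^qZ_{a+b+2}Z_{P-a-b}\le C\Pi.$$
The last bound holds because $\sum_m mw_m<\infty$. By Cauchy–Schwarz, the annuli of width one have mass at least $c\Pi$. It therefore suffices to prove the lemma with first term $Cs\Pi/N$.

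*Step 1: patterns.* Fix $j\in\partial_1$. Let $I_j$ be the arc of $\partial_1$ of radius $N^9$ around $j$. We explore $\Gamma$ in two stages, choosing edges by a fixed local rule. Distances are measured in the part revealed so far, including the two boundaries.

In the first stage we peel edges with an endpoint at distance less than $s$ from $j$. Any polygon that is split off is revealed. We stop when a triangle reaches a vertex $j'\in\partial_2$, and call this step the *pinch*. A pinch must occur if $d_\Gamma(j,\partial_2)=s$. After the pinch, the hole is a polygon.

In the second stage we peel until no edge of the hole has an endpoint within distance $2s$ of $I_j$. If $T$ is good, the first stage takes at most $N$ steps, and both stages together take at most $N'=3N^{10}$ steps.

A *pattern* $\omega$ is the record of a completed exploration that respects these two bounds and has only $N^{16}$-small steps. It occupies arcs much shorter than $L$, so the set $\Omega$ of patterns does not depend on $p$ or $q$.

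Let $\Delta(\omega)$ be the total change of perimeter, so $|\Delta(\omega)|\le4N^{26}$. Let $\nu(\mathrm d\omega)$ be the product of the step weights, with the pinch weighted like a new vertex. For each fixed pinch time the total weight is at most one, so $\nu(\Omega)\le N$. The annuli containing $\omega$ at $(j,j')$ have mass
$$\nu(\mathrm d\omega)\,Z_P\,w_{P+\Delta(\omega)}/w_P.\tag{4.3}$$

The pattern determines
$$X(\omega)=\max_{i\in I_j}X^i,\qquad\theta(\omega)=\frac{\mathbf 1\{d_\Gamma(j,\partial_2)=d_\Gamma(I_j,\partial_2)=s\}}{\#\{i\in I_j:d_\Gamma(i,\partial_2)=s\}},$$
where $0/0=0$. We have $X(\omega)\le s$ whenever $\theta(\omega)>0$. Choose $\tau\in[0,s]$ so that
$$\int_\Omega\theta(\omega)(X(\omega)-\tau)\,\nu(\mathrm d\omega)=0.\tag{4.4}$$

*Step 2: localisation.* Suppose that before the pinch the hole has total perimeter $P'$. Pinching at that moment has weight $qgZ_{P'+1}$. One further step before the pinch replaces $Z_{P'+1}$ by a sum of terms $gZ_{P'+2}$ and $gZ_{k+1}Z_{P'+1-k}$, with $P'+1-k>q$. The first term and those with $k<P'/2$ are distinct terms in the peeling decomposition of $Z_{P'+1}$. The others sum to $O(q^{-3/2})Z_{P'+1}$.

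Now sum over $j$ and over the $N$ possible pinch times, and use (3.3). The pairs $(\Gamma,j)$ with a pinch within $N$ steps have mass $O(N\Pi)$. For $K,k\le L$, we also get the following bounds among those pairs:

- those for which one of the first $a$ steps is not $K$-small have mass $O(aNK^{-3/4}\Pi)$;
- those for which one of the first $a$ steps swallows more than $k$ edges have mass $O(aNk^{-3/2}\Pi)$.

Hence, at a cost $O(\Pi/N)$, we may assume that the first $N'$ steps are $N^{16}$-small and that no step of the first stage swallows more than $N^8/10$ edges. The first stage then touches $\partial_1$ only within $N^9/4$ edges of $j$, and it leaves a Boltzmann polygon.

Let $i\in\partial_1$ be $a>N^9$ edges away from $j$ along $\partial_1$. Explore the ball of radius $2s$ around $i$ in the remaining polygon. If $T$ is good, this takes at most $N$ steps. If none of them swallows more than $a/(10N)$ edges, the ball meets the boundary of the polygon only within $a/2$ edges of $i$, and so $d_\Gamma(i,\partial_2)>2s$. By (3.3), the conditional probability that $T$ is good and that some $i\notin I_j$ has $d_\Gamma(i,\partial_2)\le2s$ is therefore at most
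$$C\sum_{a>N^9}N(a/N)^{-3/2}=O(N^{-2}).$$
These pairs again have mass $O(\Pi/N)$.

Spread the contribution of each annulus of width $s$ equally over the vertices $j\in\partial_1$ with $d_\Gamma(j,\partial_2)=s$. Outside the exceptional pairs and the bad triangulations, the integrand at $(\Gamma,j)$ is then exactly $\theta(\omega)(X(\omega)-\tau)F(T)$. Conversely, outside the same exceptions, this expression vanishes at all other pairs.

Let $\Phi(\omega)$ be the mean of $F(T)$ when $j,j'$ are uniform and the hole is Boltzmann. The ratio in (4.3) is $1+O(N^{26}/L)$. So the integral in the lemma equals
$$\Pi\int_\Omega\theta(\omega)(X(\omega)-\tau)\Phi(\omega)\,\nu(\mathrm d\omega)+O\Big(\frac{s\Pi}N+sn\int_{T\ \mathrm{bad}}\mathrm d\Gamma\Big).\tag{4.5}$$

*Step 3: resampling.* Given $\omega$, continue by always peeling the first unexplored edge of $\partial_1$ to the right of the explored region. Stop when the hole has perimeter exactly $P+N'$.

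The perimeter has to rise by some $h$ with $0\le h\le5N^{26}$. Under $\nu$ it is a centred walk with steps at most $1$, so it hits this level almost surely. By the hitting time theorem and the bound $O(u^{-1/2})$ on point probabilities after $u$ steps, the hitting time equals $u$ with probability $O(hu^{-3/2})$.

Thus, with $\nu$-probability $1-O(N^{-3})$, we stop within $N^{58}$ steps, all of them $N^{84}$-small. By (3.4), the same holds in the Boltzmann hole. The extended pattern then has at most $N^{143}$ faces, and it touches the boundaries only within $N^{143}$ edges of $j$ and $j'$.

Extend two patterns $\omega,\omega'$ in this way, with the same $j$. Fill both holes with the same Boltzmann $(P+N')$-gon, rooted at the edge of $\partial_1$ opposite to $j$. The two gluings agree along $\partial_1$ away from $j$. Along $\partial_2$ they differ by a rotation of $O(N^{143})$ edges, which depends only on the two extended patterns. We cancel this rotation by shifting $j'$ in the second copy, which preserves its uniform law.

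The resulting triangulations are close. Their common disc consists of $H$, $B$ and the polygon, glued along the two long arcs. Let $b(\omega)$ be the probability that $T$ is bad given $\omega$, with $j,j'$ uniform. Stability gives
$$|\Phi(\omega)-\Phi(\omega')|\le CN^{-3}+2b(\omega)+2b(\omega').$$

By (4.4), we may subtract from $\Phi$ its $\nu$-average in (4.5). The main term is therefore at most $Cs\Pi(N^{-2}+\int b\,\mathrm d\nu)$ in absolute value. Finally, (4.3) gives $\Pi\int b\,\mathrm d\nu\le Cn\int_{T\ \mathrm{bad}}\mathrm d\Gamma$. ∎

### 4.3. Proof of Theorem 4.1

Put $c_t=\tau/t\in[0,2]$ and
$$S=d(x,y)-c_td^\dagger(f_x,f_y),\qquad F=\zeta(|T|/n)\max\big(-1,\min(1,n^{-1/5}S)\big).$$
Here $\zeta:\mathbb R\to[0,1]$ is Lipschitz, equals $1$ on $[4,6]$, and vanishes outside $[3,7]$.

The function $F$ is stable. Indeed, let $T,T'$ be good and close. A geodesic for $d$ or $d^\dagger$ in $T$ can be copied into $T'$ before its first contact and after its last contact with the boundary of the common disc. We join the two parts along that boundary, using (4.1). By symmetry, $S$ changes by $O(\Lambda^2N^{144})$. This is much smaller than $n^{1/5}N^{-3}$.

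*Step 1: writing $S$ as a sum.* Let $T$ be good with $|T|\le7n$. Let $k_*$ be the first index with $d(H_{k_*},y)\le s$, and put $k_*=0$ if $H_0$ is undefined. Let $Y_k$ be the $d^\dagger$-distance from the sources of $H_k$ to $f_y$. For $k<k_*$,
$$t\le Y_k-Y_{k+1}\le t+2\Lambda^2.$$
For the lower bound, the first face beyond length $t$ on an optimal path is a source of $H_{k+1}$. For the upper bound, an optimal path for $Y_{k+1}$ starts at a face incident to $\partial H_{k+1}$, and such a face is within distance $t+2\Lambda^2$ of the sources of $H_k$.

It follows that $k_*\le k_{\max}:=\Lambda^4n^{1/4}/t$ and that $d^\dagger(f_x,f_y)=k_*t+O(\Lambda^2(k_*+s))$. Hence, by (4.2),
$$S=\sum_{k<k_*}(X_k-\tau)+O(n^{1/4-\alpha+o(1)}).$$

Put $r=n^{1/4-\alpha}$ and $m_0=n^{1-5\alpha}$. Call a pair $(H_k,B_\ell)$ *admissible* if $k\le k_{\max}$, $|H_k|\ge m_0$, and both perimeters are at least $L$. Let $S'$ be the sum of $X_k-\tau$ over those $k<k_*$ for which $(H_k,B_{\ell_k})$ is admissible.

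By induction, $H_k$ contains all faces within $d^\dagger$-distance $kt$ of $f_x$. Also, $Y_k\ge(k_*-k)t$. So by (4.1), for all but $O(\Lambda^2r/t)$ indices $k<k_*$, the hulls $H_k$ and $B_{\ell_k}$ contain the faces incident to the balls of radius $r$ around $x$ and $y$ respectively. Each of them then has at least $m_0$ faces.

Such an index is admissible unless there is a *bottleneck*. By this we mean a hull $H_k$ or $B_\ell$ of perimeter less than $L$, with at least $m_0$ faces on each side.

To bound this event, stop at the first $H_k$ with at least $m_0$ faces and perimeter $p<L$. The event that it exists has mass $O(m_0^{-1/2})$. Its complement is a $p$-gon with a root edge starting at an inner vertex. These objects have total weight at least $gZ_{p+1}\ge cA^pp^{-5/2}$. By (3.2), those with at least $m_0$ faces have weight $O(A^p\sqrt p\,m_0^{-1/2})$. The same argument applies to $B_\ell$. Hence bottlenecks have mass $O(L^3/m_0)=O(n^{-0.9})$.

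We conclude that
$$\mathbb B\big[|S-S'|\,|F|;\ T\text{ good}\big]\le n^{-1/2}\,n^{1/4-\alpha+o(1)}.\tag{4.6}$$

*Step 2: random size.* Integrate Lemma 4.2 over all admissible pairs $(H,B)$. A triangulation arises from at most $k_{\max}+1$ such pairs separated by an annulus of width one, and it then has at least $m_0$ faces. A bad triangulation arises from $O(n^2)$ pairs. Lemma 3.1 therefore gives
$$|\mathbb B[S'F]|\le CsN^{-1}k_{\max}m_0^{-1/2}+O(n^{-1})\le n^{-1/4-2\alpha}.$$
Since $|S'|\le s(k_{\max}+1)$, bad triangulations may be discarded from this integral. With (4.6), we get $\mathbb B[SF;\,T\text{ good}]\le n^{-1/4-\alpha+o(1)}$.

Let $\mathbb P'$ be $\mathbb B$ conditioned on $4n\le|T|\le6n$. As $SF\ge0$, for $\epsilon\ge n^{-1/25}$ we obtain
$$\mathbb P'(|S|>\epsilon n^{1/4})\le\epsilon^{-1}n^{-\alpha+o(1)}.$$

Write $S^*=\max|d(u,v)-c_td^\dagger(f,f')|$, the maximum being over all $u\in f$ and $v\in f'$. Suppose that $T$ is good and that $S^*>3\epsilon n^{1/4}$, attained at $u,v$. By (4.1), $|S|>\epsilon n^{1/4}$ whenever $x$ and $y$ are within distance $\epsilon n^{1/4}/(10\Lambda^2)$ of $u$ and $v$ respectively. Therefore
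$$S^*>3\epsilon n^{1/4}\ \Longrightarrow\ |S|>\epsilon n^{1/4}\text{ for a proportion }\epsilon^8n^{-o(1)}\text{ of all pairs of roots.}\tag{4.7}$$
Take $\epsilon=n^{-\alpha/10}$ and $r_1=\lceil3\epsilon n^{1/4}\rceil$. We get $\mathbb P'(S^*>r_1)\le n^{-\alpha/10+o(1)}$.

*Step 3: fixed size.* We use absolute continuity of hulls, as in [8]. For $\ell>3r_1$, call $B_\ell$ *regular* if both of the following hold:

- $c_td^\dagger(f_y,f)\ge\ell-r_1$ for all faces $f$ incident to $\partial B_\ell$;
- $c_td^\dagger(f_y,f)\le\ell-2r_1$ for all faces $f$ incident to a vertex at distance $\ell-3r_1$ from $y$.

The first condition depends only on $B_\ell$. When it holds, so does the second, since the relevant paths cannot reach the boundary. Both conditions hold if $S^*\le r_1$.

Let $\mathbb P_n$ be $\mathbb B$ conditioned on $|T|=2n$. Suppose that a hull $B$ of perimeter $p$ leaves $m\ge1$ vertices outside it under $\mathbb P_n$. Up to a common factor, its density under $\mathbb P_n$ is at most $Cn^{5/2}u_{m,p}$. Its density under $\mathbb P'$ is at least $cn^{3/2}\sum_{j=n}^{2n}u_{m+j,p}$. By (3.2), the ratio of the two is $O((n/m)^{5/2})$.

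Put $r_2=\lceil n^{1/4-\alpha/200}\rceil$. Take a union bound over the multiples $\ell$ of $r_2$ up to $\Lambda n^{1/4}$. Except with $\mathbb P_n$-probability $n^{11\alpha/200-\alpha/10+o(1)}$, every such $B_\ell$ that leaves at least $r_2^4/\Lambda$ vertices outside is regular.

In a good triangulation, this applies to the largest positive multiple $\ell$ of $r_2$ with $\ell<d(x,y)-r_2$. The first regularity condition bounds $d^\dagger(f_x,f_y)$ from below. The second bounds it from above, when applied to a vertex on a geodesic from $y$ to $x$. Thus $|S|=O(\Lambda^2r_2)$. If there is no such $\ell$, the same bound follows from (4.1). By (4.7), $n^{-1/4}S^*$ is negligible under $\mathbb P_n$.

*Step 4: the constant.* A good triangulation with $2n$ faces has diameter at least $(n/\Lambda)^{1/4}$. Evaluate the estimate of Step 3 at a diametral pair, for two values $t,t'\in[n^\alpha,2n^\alpha]$. This gives $|c_t-c_{t'}|=O(n^{-a})$ for some $a>0$.

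Since $c_t$ does not depend on $n$, summing over dyadic scales shows that $c_t$ converges to a limit $c_\iota$ at a polynomial rate. The same evaluation and (4.1) give $c_t\ge\Lambda^{-2}/4$. This excludes polynomial convergence to zero, so $c_\iota>0$. Replacing $c_t$ by $c_\iota$ changes $n^{-1/4}S^*$ by a negligible amount. ∎

## 5. The rate of convergence for cubic planar graphs

### 5.1. Cores and their sizes

Let $\mathsf Q_k$ be the uniform rooted simple triangulation with $k+2$ vertices. By Tutte's formula, the number of such triangulations is
$$q_k=\frac{\sqrt6}{32\sqrt\pi}k^{-5/2}(256/27)^k(1+O(1/k)).$$
By Whitney's theorem, the dual of $\mathsf Q_k$ is distributed as the uniform labelled $3$-connected cubic planar graph with $2k$ vertices, after forgetting roots and labels.

We use the following facts from [6, 18, 22] and [20, Sec. 4].

- **(N1)** A connected cubic planar graph whose largest $3$-connected component has $2k>n/2$ vertices arises uniquely from this *core* by inserting a non-isthmus network, or nothing, at each of its $3k$ edges. The size of the core of $\mathsf C_n$ is $\kappa n+O_p(n^{2/3})$, where $\kappa\approx0.85$.
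- **(N2)** The even, algebraic series $\mathcal D$ of non-isthmus networks has dominant singularities $\pm\rho$, with $\rho^2(1+\mathcal D(\rho))^3=27/256$. Near $\rho$, with $\xi=1-x/\rho$, it equals $D_0+D_2\xi+D_3\xi^{3/2}+O(\xi^2)$, where $D_3>0$. Singularity analysis gives $cn^{-7/2}\rho^{-n}n!\,(1+O(n^{-1/2}))$ connected cubic planar graphs.
- **(N3)** The Boltzmann network has size generating function $(1+\mathcal D(\rho x))/(1+\mathcal D(\rho))$. The length $\iota\ge1$ of a shortest route through it, between the ends of the edge it replaces, has a finite exponential moment [20, Lem. 4.4].
- **(N4)** For each $\epsilon>0$, a uniform non-isthmus network with $j$ vertices has diameter at most $j^{1/4+\epsilon}$ with probability $1-O(\exp(-j^a))$ for some $a>0$. This also holds after deleting its root edge [20, Prop. 4.7 and Lem. 4.8].

Triangulations have a similar decomposition [5]. Each face with three distinct vertices belongs to a unique *core*. This is a simple triangulation from which the map is obtained by replacing each edge with a $2$-gon. Any other core lies inside one of these $2$-gons.

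For $b>0$, let $W_b$ be the stable variable with characteristic function $\exp(b(-iu)^{3/2})$, and let $h_b$ be its density. Let $\lambda_{K,b}$ be the law of $\lfloor K-K^{2/3}W_b\rfloor$.

**Lemma 5.1.** *There are constants $\beta,\beta'>0$ such that the following hold up to polynomially small errors in total variation.*

1. *The triangulation $\mathsf T_m$ is obtained by sampling $k$ from $\lambda_{m/4,\beta}$ and inserting at the edges of $\mathsf Q_k$ independent Boltzmann $2$-gons, conditioned on the total size.*
2. *The graph $\mathsf C_n$ is obtained by sampling $k$ from $\lambda_{\kappa n/2,\beta'}$ and inserting at the edges of the dual of $\mathsf Q_k$ independent Boltzmann networks, conditioned on the total size.*

*With polynomially high probability, all inserted pieces have size $O(m^{3/4})$ and $O(n^{3/4})$ respectively.*

*Proof.* In case 1, let $\xi$ be one plus the number of inner vertices in three independent Boltzmann $2$-gons. In case 2, let it be one plus half the total size of three independent Boltzmann networks, and put $m=n/2$. Let $\Xi_k$ be a sum of $k$ independent copies of $\xi$.

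By (3.1) and (N2), in both cases $\xi$ is aperiodic, $\mathbb P(\xi=j)=O(j^{-5/2})$, and
$$\mathbb Ee^{iu\xi}=\exp\big(i\mu u+b(-iu)^{3/2}+O(u^2)\big)$$
for some $\mu,b>0$. Fourier inversion gives, uniformly in $m$,
$$\mathbb P(\Xi_k=m)=k^{-2/3}h_b\big((m-\mu k)k^{-2/3}\big)+O(k^{-1}).$$
Put $K=m/\mu$, and consider the window of integers $k=K-xK^{2/3}$ with $|x|\le K^{1/20}$. There,
$$\mu\,\mathbb P(\Xi_k=m)=K^{-2/3}\big(h_{b\mu^{-3/2}}(x)+O(K^{-1/5})\big).\tag{5.1}$$
The sum of (5.1) over the window is $1$ up to a polynomially small error. The events $\{\Xi_k=m\}$ are disjoint, so
$$\sum_k\mathbb P\Big(\Xi_k=m,\ \max_{i\le k}\xi_i>m^{3/4}\Big)\le m\,\mathbb P(\xi>m^{3/4})=O(m^{-1/8}).\tag{5.2}$$

In case 1, Lagrange inversion and (3.1) show that $\sum_j\mathsf t_{j,2}z^j=(1-y)\sqrt{1+8y}$ for $z=y(1+8y)^{-3/2}$. At the critical value $y=1/4$, the series equals $3\sqrt3/4$ and the mean number of inner vertices is $1$. Thus $\mu=4$. Note also that $(3\sqrt3/4)^3/(12\sqrt3)=27/256$. The expected number of cores with $k+2$ vertices is therefore
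$$\frac mk\,\frac{q_k}{\mathsf t_{m+1,1}}\,[z^{m-k}]\Big(\sum_j\mathsf t_{j,2}z^j\Big)^{3k}=\frac{1+O(1/k)}{32}\Big(\frac mk\Big)^{7/2}\mathbb P(\Xi_k=m).$$
In the window, the prefactor is $4+O(m^{-1/4})$. At most one core in the window can have all its $2$-gons of size at most $m^{3/4}$. So (5.1) and (5.2) prove the first statement.

In case 2, there are $(2k)!\,q_k/(12k)$ labelled cores. By (N1) and (N2), the probability of core size $2k$ is
$$(c+O(n^{-1/2}))\,(m/k)^{7/2}\,\mathbb P(\Xi_k=m)$$
for $k$ of order $n$ with $2k>n/2$. Comparing (5.1) with the concentration statement in (N1) identifies $\mu=1/\kappa$, and shows that the prefactor in the window tends to $\mu$. Its error is polynomially small, so (5.1) and (5.2) prove the second statement. ∎

### 5.2. Changing the law of the core size

The core sizes in the two models fluctuate on different scales. In [23], such a mismatch is overcome using the density of translates in $L^1$. Analytic continuation gives a version with a rate.

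**Lemma 5.2.** *For each $a>0$ there is $a'>0$ with the following property. Let $\psi:\mathbb Z\to[-1,1]$ satisfy $|\int\psi\,\mathrm d\lambda_{m/4,\beta}|\le K^{-a}$ for all integers $m$ with $|m-4K|\le K^{3/4}$. Then $|\int\psi\,\mathrm d\lambda_{K,\beta'}|\le CK^{-a'}$, where $C$ does not depend on $\psi$ or $K$.*

*Proof.* Put
$$U(b,y)=\int\psi(\lfloor K-K^{2/3}x\rfloor)\,h_b(x-y)\,\mathrm dx.$$
For $|y|\le K^{1/20}$, apply the hypothesis with $m=\lfloor4(K-K^{2/3}y)\rfloor$. The resulting translation and dilation of the density are polynomially small in $L^1$. So $U(\beta,y)$ is polynomially small, uniformly in such $y$.

For $\beta<b\le2\beta$ we have $U(b,0)=\int h_{b-\beta}(y)U(\beta,y)\,\mathrm dy$. The tails of $W_{b-\beta}$ are uniformly $O(y^{-3/2})$. Hence $U(\cdot,0)$ is polynomially small on $[\beta,2\beta]$.

The map $b\mapsto\exp(b(-iu)^{3/2})$ is holomorphic from the sector $|\arg b|<\pi/4$ into the Sobolev space $H^1(\mathbb R)$. The inverse Fourier transform maps $H^1$ boundedly into $L^1$. So $U(\cdot,0)$ extends holomorphically to the sector, with local bounds independent of $\psi$ and $K$. The two-constants theorem, applied in a relatively compact subdomain slit along $[\beta,2\beta]$, shows that $U(\beta',0)$ is polynomially small. ∎

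### 5.3. Proof of Theorem 1.1

We will twice use the following observation, in the spirit of [2].

**(E)** Suppose that the edges of a fixed graph are divided into $J$ classes and carry exchangeable random masses. Suppose that the masses sum to one and are each at most $\eta$. Then the mass of each class has variance at most $\eta$. So the vector of class masses is at expected $\ell^1$-distance at most $J\sqrt\eta$ from the vector given by the uniform measure on edges.

*The core of a triangulation.* Consider $\mathsf T_m$, with $m$ of order $n$, and its core $\mathsf Q_k$ from Lemma 5.1. Take $\iota$ as in (N3).

The core is isometrically embedded for $d$. A link leaving the $2$-gon inserted at $uv$ must use the pair $\{u,v\}$ and has length $\iota_{uv}$. Hence the restriction of $d^\dagger$ to the core faces is first-passage percolation $d_{\mathrm{fpp}}$ on the dual of $\mathsf Q_k$, with independent copies of $\iota$.

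By Theorem 4.1 and Lemma 3.1, for some $a>0$ the following hold with polynomially high probability:

- **(a)** $|d(u,v)-c_\iota d_{\mathrm{fpp}}(f,f')|\le k^{1/4-a}$ for all $u\in f$ and $v\in f'$ in $\mathsf Q_k$;
- **(b)** the $d_{\mathrm{fpp}}$-diameter is at most $k^{1/4}(\log k)^{50}$;
- **(c)** the edges of $\mathsf Q_k$ can be divided into at most $k^{1/20}$ classes of diameter at most $k^{1/4-1/200}$.

For (c), cover $\mathsf T_m$ by balls of radius $n^{1/4-1/100}$, using the lower volume bound. The same bound shows that every vertex is within distance $n^{1/5}+1$ of the core, since the $2$-gons have size $O(n^{3/4})$.

Give each core edge a mass proportional to $2/3$ plus the number of faces in its $2$-gon. Apply (E) with $\eta=O(n^{-1/4})$ to a partition as in (c), chosen as a function of the core. It follows that, after rescaling, the stationary measures of $\mathsf T_m$ and of its core are at negligible Prokhorov distance. By Theorem 3.3,
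$$\big(\mathsf Q_k,(3/(4k))^{1/4}d,\tilde\mu\big)\approx\mathbf M\tag{5.3}$$
when $k$ has law $\lambda_{m/4,\beta}$.

*Transfer.* Apply Lemma 5.2 with $K=\kappa n/2$ and two choices of $\psi$, extended by zero to $k<2$.

First, let $\psi(k)$ be the probability that one of (a)–(c) fails for $\mathsf Q_k$. Second, let $2\psi(k)$ be the difference between the expectations of a $1$-Lipschitz function bounded by $1$ on the two sides of (5.3).

We conclude that (a)–(c) hold with polynomially high probability, and that (5.3) holds, also when $k$ has law $\lambda_{\kappa n/2,\beta'}$. By Lemma 5.1, they therefore hold for the triangulation dual to the core of $\mathsf C_n$, with independent link weights.

*The conditioned networks.* Fix a core whose graph diameter is at most $n^{1/4+o(1)}$, as ensured by (b). Truncate the independent weights at $\Lambda$, which with overwhelming probability changes nothing. Every geodesic then has at most $\ell=n^{1/4+o(1)}$ edges. Talagrand's convex distance inequality [24] gives, for each pair of core vertices,
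$$\mathbb P(|d_{\mathrm{fpp}}-\text{median}|\ge u)\le4\exp\big(-u^2/(4\ell\Lambda^2)\big).$$
So with overwhelming probability all distances are within $n^{1/7}$ of their medians.

The restriction of $d_{\mathsf C_n}$ to the core is the same metric, with the networks conditioned on their total size. Discarding core sizes of probability less than $n^{-2}$, the conditioning event has probability at least $cn^{-2}$. The concentration around the same medians therefore survives the conditioning. Comparing with (a), we find that
$$n^{-1/4}\max_{u\in f,\ v\in f'}|d(u,v)-c_\iota d_{\mathsf C_n}(f,f')|\tag{5.4}$$
is negligible. Here the faces $f,f'$ of $\mathsf Q_k$ are viewed as core vertices of $\mathsf C_n$.

By Lemma 5.1 and (N4), with polynomially high probability every vertex of $\mathsf C_n$ is within $O(n^{1/5})$ of the ends of the edge at which its network is inserted. Give each core edge a mass proportional to $2/3$ plus the size of its network, and apply (E) and (c) again. Together with (5.4), this gives a correspondence of negligible rescaled distortion that carries all but a negligible part of a coupling of $\mu_{\mathsf C_n}$ and $\tilde\mu$.

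Since $k=\kappa n/2+O(n^{3/4})$ with polynomially high probability, (5.3) yields
$$(\mathsf C_n,\gamma n^{-1/4}d_{\mathsf C_n},\mu_{\mathsf C_n})\approx\mathbf M,\qquad\gamma=c_\iota\,(3/(2\kappa))^{1/4}.$$
Only one scaling constant can produce this limit, so $\gamma$ is the constant from the introduction. This proves the first assertion.

*Moments.* Root $\mathsf C_n$ at a uniform oriented edge that is not a bridge. This gives a non-isthmus network, whose law has density $O(n)$ with respect to the uniform one. By (N4), for each $\epsilon>0$ we have $\operatorname{diam}(\mathsf C_n)\le n^{1/4+\epsilon}$ with overwhelming probability.

Now $\mathsf R_n\le1+\gamma n^{-1/4}\operatorname{diam}(\mathsf C_n)+\operatorname{diam}(\mathbf M)$. Moreover, $\operatorname{diam}(\mathsf C_n)\le n$, and $\operatorname{diam}(\mathbf M)$ has all moments. Splitting the expectation at $n^{-\delta}$ and $n^{\delta/(2p)}$ gives $\mathbb E[\mathsf R_n^p]=O(n^{-\delta/2})$. The rescaled diameters differ by at most $2\mathsf R_n$, so the last assertion follows by Cauchy–Schwarz. ∎

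### 5.4. Proof of Proposition 1.2

We use the fact that the Brownian map is not doubling at any small scale; compare [25]. Fix $k$. We claim that, with probability tending to one as $\epsilon\downarrow0$, $\mathbf M$ contains $k$ points whose pairwise distances lie in $[\epsilon,4\epsilon]$.

On the tree coded by $\mathbf e$, choose $k$ disjoint terminal branches. Let $f$ increase linearly from $0$ to $1$ along each of them, be constant on the subtrees hanging from them, and vanish elsewhere. Given $\mathbf e$, this function lies in the Cameron–Martin space of $\mathbf Z$. Hence $\|\mathbf Z-f\|_\infty<1/4$ with positive probability.

The cactus bound [14, Prop. 3.1] states that $\mathbf D(s,t)$ is at least $\mathbf Z(s)+\mathbf Z(t)$ minus twice the minimum of $\mathbf Z$ on the tree path between $s$ and $t$. Together with $\mathbf D\le d_{\mathbf Z}$, it shows that the $k$ tips then have pairwise distances in $[1,3]$.

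Both bounds can be applied inside an excursion of $\mathbf e$ above a level $h>0$. Given their durations, these excursions and their label increments are independent rescaled copies of $(\mathbf e,\mathbf Z)$. On $\{\max\mathbf e>h\}$, the number of them with duration in $[\epsilon^4,2\epsilon^4]$ tends to infinity. Letting $h\downarrow0$ proves the claim.

Suppose now that $\mathsf R_n\le an^{-1/4}$ for a fixed $a$. Then some correspondence has distortion at most $3an^{-1/4}$. Apply the claim with $\epsilon=4an^{-1/4}$. It produces $k$ distinct vertices of $\mathsf C_n$ in a ball of radius $19a/\gamma$. In a cubic graph this is impossible when $k>3\cdot2^{19a/\gamma}$. Hence $\mathbb P(\mathsf R_n\le an^{-1/4})\to0$. ∎

## References

1. L. Addario-Berry and M. Albenque, The scaling limit of random simple triangulations and random simple quadrangulations, *Ann. Probab.* 45 (2017).
2. L. Addario-Berry and Y. Wen, Joint convergence of random quadrangulations and their cores, *Ann. Inst. Henri Poincaré Probab. Stat.* 53 (2017).
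3. M. Albenque, É. Fusy and T. Lehéricy, Random cubic planar graphs converge to the Brownian sphere, *Electron. J. Probab.* 28 (2023).
4. D. Aldous, The continuum random tree III, *Ann. Probab.* 21 (1993).
5. C. Banderier, P. Flajolet, G. Schaeffer and M. Soria, Random maps, coalescing saddles, singularity analysis, and Airy phenomena, *Random Structures Algorithms* 19 (2001).
6. M. Bodirsky, M. Kang, M. Löffler and C. McDiarmid, Random cubic planar graphs, *Random Structures Algorithms* 30 (2007).
7. J. Bouttier, P. Di Francesco and E. Guitter, Planar maps as labeled mobiles, *Electron. J. Combin.* 11 (2004).
8. N. Curien and J.-F. Le Gall, First-passage percolation and local modifications of distances in random triangulations, *Ann. Sci. Éc. Norm. Supér.* 52 (2019).
9. R. M. Dudley, *Real Analysis and Probability*, Cambridge University Press, 2002.
10. W. Fleurat, A Tauberian approach to metric scaling limits of random discrete structures, with an application to random planar maps, preprint, 2025.
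11. J. Komlós, P. Major and G. Tusnády, An approximation of partial sums of independent RV's, and the sample DF, I and II, *Z. Wahrsch. Verw. Gebiete* 32 (1975) and 34 (1976).
12. M. Krikun, Explicit enumeration of triangulations with multiple boundaries, *Electron. J. Combin.* 14 (2007).
13. J.-F. Le Gall, The topological structure of scaling limits of large planar maps, *Invent. Math.* 169 (2007).
14. J.-F. Le Gall, Geodesics in large planar maps and in the Brownian map, *Acta Math.* 205 (2010).
15. J.-F. Le Gall, Uniqueness and universality of the Brownian map, *Ann. Probab.* 41 (2013).
16. J.-F. Marckert and A. Mokkadem, The depth first processes of Galton–Watson trees converge to the same Brownian excursion, *Ann. Probab.* 31 (2003).
17. G. Miermont, The Brownian map is the scaling limit of uniform random plane quadrangulations, *Acta Math.* 210 (2013).
18. M. Noy, C. Requilé and J. Rué, Further results on random cubic planar graphs, *Random Structures Algorithms* 56 (2020).
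19. D. Pollard, *A User's Guide to Measure Theoretic Probability*, Cambridge University Press, 2002.
20. B. Stufler, The scaling limit of random cubic planar graphs, arXiv:2203.07306. Statement numbers refer to the version of March 2022.
21. B. Stufler, First-passage percolation on random simple triangulations, arXiv:2203.07297.
22. B. Stufler, The uniform infinite cubic planar graph, *Bernoulli* 29 (2023).
23. B. Stufler, Non-bijective scaling limits and phase transitions of planar maps, arXiv:2608.21063.
24. M. Talagrand, Concentration of measure and isoperimetric inequalities in product spaces, *Publ. Math. IHÉS* 81 (1995).
25. S. Troscheit, On quasisymmetric embeddings of the Brownian map and continuum trees, *Probab. Theory Related Fields* 179 (2021).
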